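\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{An explicit family with arbitrarily many\\ non-monomial rescaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremint}{Theorem}
\newtheorem{corollaryint}{Corollary}
\newtheorem*{definitionint}{Definition}
\newtheorem*{questionint}{Question}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\K{{\mathbb L}}
\def\N{{\mathbb N}}
\def\S{{\mathbb S}}
\def\Rat{{\rm Rat}}
\def\Crit{{\rm Crit}}

\begin{document}

\maketitle

\begin{abstract}
Arfeux and Cui proved that a sequence of rational maps of any given degree
$d\geq3$ can have arbitrarily many dynamically independent, post-critically
finite and non-monomial rescaling limits. We prove this by a short direct
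computation with the maps $z\mapsto c(t)+z/(t-z^d)$, where $c(t)$ is an explicit
sum of powers of $t$. The same formula gives a sequence with infinitely many
such limits, a result first obtained by Luo.
\end{abstract}

\section{Introduction.}

Write $\S$ for the Riemann sphere and $\Rat_d$ for the space of rational maps of
degree $d$. When a sequence in $\Rat_d$ degenerates, some of its iterates may
still converge to interesting maps in suitable moving coordinates. This was
observed by Stimson \cite{St} and formalized by Kiwi \cite{Ki}, whose definitions
we recall. For rational maps $F_\nu$ and $F$, the notation $F_\nu\to F$ means
that the convergence is locally uniform outside a finite subset of $\S$.

\begin{definitionint}[Rescaling]
A sequence $(M_\nu)$ of M\"obius transformations is a {\bf rescaling} for a
sequence $(f_\nu)$ in $\Rat_d$ if $M_\nu^{-1}\circ f_\nu^p\circ M_\nu\to h$ for
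some $p\geq1$ and some rational map $h$ of degree at least $2$. The least such
$p$ is its {\bf period}, and the corresponding $h$ is its {\bf rescaling limit}.
\end{definitionint}

\begin{definitionint}[Dynamical dependence]
Two rescalings $(M_\nu)$ and $(L_\nu)$, with periods dividing $q$, are
{\bf dynamically dependent} if along a subsequence
\[
L_\nu^{-1}\circ f_\nu^m\circ M_\nu\to h_1
\quad\text{and}\quad
M_\nu^{-1}\circ f_\nu^{q-m}\circ L_\nu\to h_2
\]
for some $1\leq m\leq q$ and some non-constant rational maps $h_1,h_2$.
Otherwise they are {\bf dynamically independent}.
\end{definitionint}

A map is {\bf monomial} if it is M\"obius conjugate to $z\mapsto z^{\pm e}$ for
some $e\geq2$. Kiwi showed that at most $2d-2$ dynamically independent rescalings
have a limit which is not post-critically finite, and he gave examples with
infinitely many monomial limits \cite{Ki}. This led him to the following problem.

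\begin{questionint}
Is the number of dynamically independent rescalings with a non-monomial limit
bounded in terms of $d$?
\end{questionint}

In degree $2$ it is, by \cite{Ki}. In all higher degrees Arfeux and Cui showed
that it is not.

\begin{theoremint}[\cite{AC}]\label{main}
Let $d\geq3$ and $n\geq1$. Some sequence in $\Rat_d$ admits $n$ pairwise
dynamically independent rescalings whose limits are post-critically finite and
non-monomial.
\end{theoremint}

Their proof starts from a family of Godillon \cite{Go}. It modifies the
associated Shishikura tree \cite{Sh} by the self-grafting procedure of Cui and
Peng \cite{CP}, which rests on Thurston's realization theory. The resulting maps
are stretched quasiconformally, and the limit is identified as a dynamical system
between trees of spheres (see \cite{Ar} for the dictionary between these objects
and rescalings). Luo \cite[Theorem 1.3]{Lu} later obtained infinitely many
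non-monomial limits for one sequence, using tree mapping schemes, quasiconformal
surgery and a diagonal argument. For a recent general theory of rescalings, see
\cite{FG}.

Here we write the maps down. Fix $d\geq3$ and put $k:=d-1$. For $j\geq1$ let
\[
D_j:=k^{2j+1},\qquad q_j:=3\cdot2^j-2,\qquad
\lambda_j:=\prod_{i=1}^jD_i,\qquad \mu_j:=\prod_{i=1}^j(D_i+1),
\]
and let $\lambda_0=\mu_0:=1$. The parameter is a complex number $t$ with
$0<|t|<1$, together with a choice of $\log t$ which defines its powers. (For
Theorem \ref{main} it is enough to take $t$ real and positive.) Given
$n\in\N^*\cup\{\infty\}$, set
\[
\delta_j:=\frac1{D_j+1},\qquad
s_j:=\lambda_{j-1}^{\delta_j}\,t^{1-\delta_j},\qquad
c:=\sum_{j=1}^n\frac{s_j}{\mu_{j-1}}.
\]

\begin{theoremint}\label{explicit}
The maps
\[
f_t(z):=c+\frac{z}{t-z^d}
\]
belong to $\Rat_d$, and for every integer $1\leq j\leq n$,
\[
\frac{f_t^{q_j}(s_jz)}{s_j}\longrightarrow g_j(z):=1-\frac1{z^{D_j}}
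\qquad\text{as }t\to0,
\]
uniformly on compact subsets of $\C^*$. Along any sequence $t_\nu\to0$, the
rescalings $z\mapsto s_jz$ are pairwise dynamically independent, and their limits
are post-critically finite and non-monomial.
\end{theoremint}

This contains Theorem \ref{main} and, for $n=\infty$, Luo's theorem. The proof
uses only first order Taylor expansions and the chain rule.

Two ideas behind the formula come from earlier work. The first is to follow the
piecewise linear action of a degenerating map on the exponent $\alpha$ of
$|z|=|t|^\alpha$, as in McMullen's example \cite[\S7]{Mc}, in \cite{Sh} and in
\cite[\S2]{Ki}. If $c$ is replaced by $0$, this action is
$\alpha\mapsto\max(\alpha-1,-k\alpha)$, and each $1-\delta_j$ is periodic with a
monomial return map. The second is self-grafting, of which our choice of $c$ is
an explicit counterpart. The $j$th term of $c$ moves the critical value
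$c=f_t(\infty)$ so that the return map at the scale $s_j$ becomes $g_j$. Since
$g_j$ sends its critical value $1$ to $0$ with local degree one, the cycles at
smaller scales survive, with one more detour.

The two corollaries drawn in \cite{AC} can also be read off the formula. Let
$\D^\star$ be the punctured unit disc and $\K$ the completion of the field of
formal Puiseux series over $\C$.

\begin{corollaryint}\label{holo}
For $d\geq3$ and finite $n$, the conclusion of Theorem \ref{main} holds for a
family of maps and rescalings depending holomorphically on $\tau\in\D^\star$, as
$\tau\to0$. Their coefficients can be taken polynomial in $\tau$.
\end{corollaryint}

\begin{corollaryint}\label{berk}
For $d\geq3$ and finite $n$, some map of degree $d$ in $\K(z)$ has $n$ distinct
cycles of type II points in the Berkovich line whose return maps have
post-critically finite and non-monomial reductions.
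\end{corollaryint}

For $n=\infty$ the exponents in $c$ have unbounded denominators. Our family
therefore does not answer the question in \cite{Lu} of whether a holomorphic
family can have infinitely many non-monomial limits.

\bigskip
\noindent{\textbf{Outline.}}

Section \ref{secscales} compares the scales $s_j$ and follows a point of size
$s_j$ until it lands near $c$. Section \ref{secgraft} brings it back by an
induction on $j$. The theorems and corollaries are deduced in Section
\ref{secend}.

\section{Construction of the scales}\label{secscales}

In this section and the next, $f$ stands for $f_t$. The symbols $O$ and $o$ refer
to $t\to0$ with $d$ and $j$ fixed, and $w,y$ denote arbitrary complex-valued
functions of the parameter. We write $a\asymp b$ if $a=O(b)$ and $b=O(a)$.

\subsection{Orders of magnitude}

As $k\geq2$, we have $D_1\geq8$ and $D_{j+1}\geq4D_j$. Hence $\delta_j\leq1/9$
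and $2\delta_{j+1}<\delta_j$. Since $s_j\asymp t^{1-\delta_j}$, this gives
\begin{equation}\label{orders}
t=o(s_j),\qquad s_{j+1}=o(s_j),\qquad s_{j+1}^2/s_j=o(t).
\end{equation}
For $i>j\geq0$, the inequalities $\lambda_{i-1}^{\delta_i}\leq\mu_{i-1}^{1/2}$
and $\mu_{i-1}\geq9^{i-1}$ give
$|s_i|/\mu_{i-1}\leq3^{1-i}|t|^{1-\delta_{j+1}}$. So the sum defining $c$
converges, and its tails satisfy
\begin{equation}\label{tails}
c_j:=\sum_{j<i\leq n}\frac{s_i}{\mu_{i-1}}=O(s_{j+1}).
\end{equation}
In particular $c=c_0=O(t^{8/9})$. Finally, the definitions give, for
$1\leq j\leq n$,
\begin{equation}\label{identities}
\lambda_{j-1}t^{D_j}=s_j^{D_j+1},\qquad
\mu_{j-1}c_{j-1}=s_j+\mu_{j-1}c_j.
\end{equation}

\subsection{From a scale to the critical value}

\begin{lemma}\label{excursion}
If $w\asymp s_j$, then $f^{2j+2}(w)=c-(t/w)^{D_j}+o(t)$.
\end{lemma}

\begin{proof}
Put $m:=2j+1$ and $\varphi(z):=-z^{-k}$. We use the two expressions
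\begin{equation}\label{forms}
f(z)=c+\frac{z/t}{1-z^d/t}=c+\frac{\varphi(z)}{1-t/z^d}.
\end{equation}
Let $u_i:=\varphi^i(w/t)$, so that $u_i\asymp t^{e_i}$ with
$e_i=-(-k)^i\delta_j$. For $0\leq i<m$, either $i$ is even and $e_i<0$, or
$i\leq m-2$ and $e_i\leq k^{m-2}/(k^m+1)$. In both cases $e_i<1/k^2$. As
$1/k^2\leq1/4$ and $d/k^2\leq3/4$, we get
\begin{equation}\label{small}
c/u_i=O(t^{1/4})\quad\text{and}\quad t/u_i^d=O(t^{1/4})\qquad(0\leq i<m).
\end{equation}
We claim that
\[
f^{i+1}(w)=c+u_i\bigl(1+O(t^{1/4})\bigr)\qquad(0\leq i\leq m).
\]
For $i=0$ this is the first expression in \eqref{forms}, because
$w^d/t=O(t^{5/3})$. If it holds for some $i<m$, then
$f^{i+1}(w)=u_i(1+O(t^{1/4}))$ by \eqref{small}. The second expression in
\eqref{forms} and \eqref{small} then give the claim for $i+1$.

Since $m$ is odd, so is $1+k+\dots+k^{m-1}$, and $\varphi^m(z)=-z^{-D_j}$. Thus
$u_m=-(t/w)^{D_j}\asymp t^{1-\delta_j}$. The error for $i=m$ is
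$O(t^{1-\delta_j+1/4})$, which is $o(t)$ because $\delta_j\leq1/9$.
\end{proof}

\section{Grafting the critical orbit}\label{secgraft}

In this section we compute the return map at the scale $s_j$ together with the
map that carries points near $c$ back near $0$. Let $\ell_0:=0$ and
$\ell_j:=q_1+\dots+q_j=6\cdot2^j-2j-6$, so that
\[
q_j=(2j+2)+\ell_{j-1},\qquad \ell_j=\ell_{j-1}+q_j.
\]

\begin{proposition}\label{graft}
For every integer $0\leq j\leq n$ and every $y=O(s_{j+1})$,
\begin{equation}\tag{$A_j$}
f^{\ell_j}(c+y)=\mu_jc_j+\lambda_jy+o(t).
\end{equation}
For every integer $1\leq j\leq n$ and every $w\asymp s_j$,
\begin{equation}\tag{$B_j$}
f^{q_j}(w)=s_j\,g_j(w/s_j)+\mu_{j-1}c_j+o(t).
\end{equation}
\end{proposition}

\begin{proof}
Statement $(A_0)$ is trivial. We assume $(A_{j-1})$ and prove $(B_j)$, then
$(A_j)$.

Let $w\asymp s_j$. By Lemma \ref{excursion}, $f^{2j+2}(w)=c+y$ with
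$y=-(t/w)^{D_j}+o(t)=O(s_j)$. Applying $(A_{j-1})$ and then \eqref{identities},
we find
\begin{align*}
f^{q_j}(w)&=\mu_{j-1}c_{j-1}-\lambda_{j-1}(t/w)^{D_j}+o(t)\\
&=s_j-s_j(s_j/w)^{D_j}+\mu_{j-1}c_j+o(t).
\end{align*}
This is $(B_j)$.

Now let $y=O(s_{j+1})$. By $(A_{j-1})$ and \eqref{identities},
\[
f^{\ell_{j-1}}(c+y)=s_j+\eta,\qquad
\eta=\mu_{j-1}c_j+\lambda_{j-1}y+o(t).
\]
By \eqref{orders} and \eqref{tails}, $\eta=O(s_{j+1})=o(s_j)$, so $(B_j)$ applies
to $w=s_j+\eta$. As $g_j(1)=0$ and $g_j'(1)=D_j$, we have
\[
s_j\,g_j(1+\eta/s_j)=D_j\eta+O(\eta^2/s_j)=D_j\eta+o(t),
\]
where the last step is the third estimate in \eqref{orders}. Therefore
\begin{align*}
f^{\ell_j}(c+y)&=D_j\eta+\mu_{j-1}c_j+o(t)\\
&=(D_j+1)\mu_{j-1}c_j+D_j\lambda_{j-1}y+o(t).
\end{align*}
This is $(A_j)$.
\end{proof}

\section{Scales and rescaling limits}\label{secend}

In this section we prove the statements of the introduction. Limits of rational
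maps can be composed: if $F_\nu\to F$ outside a finite set $S$ and $G_\nu\to G$
outside a finite set $S'$, with $G$ non-constant, then
$F_\nu\circ G_\nu\to F\circ G$ outside $S'\cup G^{-1}(S)$. In particular, if
$F_\nu^a\to g$ and $F_\nu^b\to h$ with $g$ and $h$ non-constant, then
\begin{equation}\label{common}
g^b=h^a,
\end{equation}
both sides being the limit of $F_\nu^{ab}$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{explicit}]
The polynomials $z$ and $t-z^d$ are coprime, so $f_t$ has degree $d$. Take
$w=s_jz$ in $(B_j)$ and divide by $s_j$. Since $c_j$ and $t$ are $o(s_j)$, we get
$f_t^{q_j}(s_jz)/s_j-g_j(z)\to0$. Here $z$ may be any function of the parameter
with values in a compact subset of $\C^*$, so the convergence is uniform on such
sets. Hence $z\mapsto s_jz$ is a rescaling along any sequence $t_\nu\to0$.

Let $p$ be its period and $h$ its limit. By \eqref{common}, $h^{q_j}=g_j^p$. By
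the chain rule, a map and its iterates have the same post-critical set. The
critical points of $g_j$ are $0$ and $\infty$, and
\[
0\mapsto\infty\mapsto1\mapsto0.
\]
So the post-critical set of $h$ is $\{0,1,\infty\}$. Thus $h$ is post-critically
finite. It is not monomial, since the post-critical set of a monomial map has two
points.

Suppose that the rescalings of indices $i$ and $j$ are dynamically dependent,
with $q,h_1,h_2$ as in the definition. Along a subsequence, $f_{t_\nu}^q$ tends
to $h_2\circ h_1$ in the first coordinate and to $h_1\circ h_2$ in the second.
These two maps have the same degree $e$. Taking degrees in \eqref{common} gives
\[
D_i^{1/q_i}=e^{1/q}=D_j^{1/q_j},\qquad\text{that is,}\qquad
\frac{2i+1}{q_i}=\frac{2j+1}{q_j}.
\]
But $(2j+1)/q_j$ is strictly decreasing in $j\geq1$, because $2j+3<2(2j+1)$ and
$q_{j+1}>2q_j$. So $i=j$.
\end{proof}

\begin{remark}\label{exact}\normalfont
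The map $g_j$ is not of the form $h^r$ with $r\geq2$. Otherwise $\Crit(h)$ and
$h^{-1}(\Crit(h))$, which have at least two points each, would both lie in
$\Crit(g_j)=\{0,\infty\}$. Then $h$ would preserve $\{0,\infty\}$, contradicting
$g_j(\infty)=1$. Kiwi shows in \cite{Ki} that the period of a rescaling divides
every exponent giving a limit of degree at least $2$. So the period is exactly
$q_j$ and the rescaling limit is $g_j$ itself.
\end{remark}

\begin{proof}[Proof of Corollary \ref{holo}]
Put $t=\tau^{\mu_n}$ and $\log t=\mu_n\log\tau$. For $j\leq n$, the number
$\mu_n(1-\delta_j)$ is a positive integer. So $s_1,\dots,s_n$ and $c$ are
polynomials in $\tau$, and Theorem \ref{explicit} applies as $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{berk}]
View the family of Corollary \ref{holo} as a map $f\in\K(z)$. We use two standard
facts \cite[\S3]{Ki}. The reduction of a holomorphic family is its limit as
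$\tau\to0$. A map with non-constant reduction fixes the Gauss point, with the
reduction as tangent map and its degree as local degree.

Hence $f^{q_j}$ fixes the type II point $x_j$ of the ball $\{|z|\leq|s_j|\}$,
with tangent map $g_j$. As $g_j$ is not a proper iterate (Remark \ref{exact}),
$x_j$ has period $q_j$. The local degree of the first return map is constant
along a cycle, and the $D_j$ are distinct. So $x_1,\dots,x_n$ lie in distinct
cycles.
\end{proof}

\begin{thebibliography}{AC}

\bibitem[Ar]{Ar} M. Arfeux, \emph{Dynamics on trees of spheres}, J. London Math.
Soc. 95 (2017); arXiv:1406.6347.

\bibitem[AC]{AC} M. Arfeux and G. Cui, \emph{Arbitrary large number of non
trivial rescaling limits}, arXiv:1606.09574.

\bibitem[CP]{CP} G. Cui and W. Peng, \emph{On the cycles of components of
disconnected Julia sets}, arXiv:1904.04541.

\bibitem[FG]{FG} C. Favre and C. Gong, \emph{Generalized rescaling limits of a
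sequence of rational maps}, arXiv:2605.10131.

\bibitem[Go]{Go} S. Godillon, \emph{A family of rational maps with buried Julia
components}, Ergodic Theory Dynam. Systems 35 (2015).

\bibitem[Ki]{Ki} J. Kiwi, \emph{Rescaling limits of complex rational maps}, Duke
Math. J. 164 (2015); arXiv:1211.3397.

\bibitem[Lu]{Lu} Y. Luo, \emph{On hyperbolic rational maps with finitely
connected Fatou sets}, arXiv:2004.02797.

\bibitem[Mc]{Mc} C. McMullen, \emph{Automorphisms of rational maps}, in
Holomorphic Functions and Moduli I, Springer, 1988.

\bibitem[Sh]{Sh} M. Shishikura, \emph{Trees associated with the configuration of
Herman rings}, Ergodic Theory Dynam. Systems 9 (1989), 543--560.

\bibitem[St]{St} J. Stimson, \emph{Degree two rational maps with a periodic
critical point}, Ph.D. thesis, University of Liverpool, 1993.

\end{thebibliography}

\end{document}
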